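\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Bs}{B^s_{p,\infty}}
\newcommand{\So}{\mathbf{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
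\numberwithin{equation}{section}

\begin{document}

\title{Ill-posedness in $B^s_{p,\infty}$ of the Euler equations:\\ Generic solutions are isolated}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the incompressible Euler equations on $\R^d$ and $\T^d$ in the Besov spaces $\Bs$ with $s>1+d/p$ and $1\le p\le\infty$, which include the H\"older spaces $C^{k,\alpha}$. Li and Yu found a datum and a sequence of perturbations along which the solution map is discontinuous. We prove that, for an open and dense set of data, it is discontinuous along \emph{every} sequence of nonzero perturbations: the solution is an isolated point of the set of all solutions. More precisely, each ball of radius $r$ contains a ball of radius $cr$ in which any two distinct data generate solutions that are at least $cr$ apart at every positive time of a common local existence interval. On longer intervals a separation persists with at most finitely many exceptional times, and with none if the perturbation is smooth. At every positive time of the lifespan, the solution map is discontinuous in every direction.
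\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem for an ideal incompressible fluid in $\Omega=\R^d$ or $\T^d$, $d\ge2$:
\begin{equation}\label{E}
\begin{cases}
\pa_tu+u\cdot\na u+\na P=0,\\
\dv u=0,\\
u(0,x)=u_0(x).
\end{cases}
\end{equation}
Here $u$ is the velocity and $P$ is the pressure. We always assume that
\begin{equation}\label{con}
s>1+\frac dp,\qquad 1\le p\le\infty,
\end{equation}
and we write $E$ for the Banach space of divergence-free vector fields in $\Bs(\Omega)$.

Hadamard well-posedness asks for existence, uniqueness and continuous dependence on the data. The first two hold in $E$, and examples show that the third does not. We show that, for typical data, continuous dependence fails for all perturbations at once.

\subsection{Motivations and Previous Results}

Local solvability of \eqref{E} in H\"older spaces goes back to Lichtenstein and Gunther, and continuous dependence in Sobolev spaces to Ebin and Marsden \cite{EM}. We use the Besov theory of Bahouri, Chemin and Danchin, whose proofs apply equally on the torus. The pressure is normalized as usual, see \eqref{press}.

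\begin{theorem}[{\cite[Section 7.1]{BCD}}]\label{th0}
For $u_0\in E$, problem \eqref{E} has a unique maximal solution $u(t)=\So_t(u_0)$, $0\le t<T^*(u_0)$, with $u$ and $\na P$ locally bounded in time with values in $\Bs$. It is weakly continuous in time, and its norm is unbounded if $T^*(u_0)<\infty$. For $t\le c/\|u_0\|_{\Bs}$ the solution exists and $\|u(t)\|_{\Bs}\le C\|u_0\|_{\Bs}$. For all $t<T^*(u_0)$,
\begin{equation}\label{apriori}
\|u(t)\|_{\Bs}\le C\|u_0\|_{\Bs}\exp\Big(C\int_0^t\|u\|_{C^1}\dd\tau\Big).
\end{equation}
\end{theorem}

In Sobolev spaces the solution map is not uniformly continuous, by a result of Himonas and Misio{\l}ek \cite{HM}. Inci \cite{Inci} showed that it is nowhere locally uniformly continuous. At the borderline regularity $s=1+d/p$ there is strong ill-posedness; see Bourgain and Li \cite{BL} and, for $B^1_{\infty,q}$, Shikh Khalil \cite{SK}.

In the range \eqref{con}, Cheskidov and Shvydkoy \cite{CS} on $\T^d$, and Li, Yu and Zhu \cite{LYZ} on $\R^d$, constructed solutions that are discontinuous in $\Bs$ at $t=0$. Misio{\l}ek and Yoneda \cite{MY} compared three-dimensional shear flows to show that the solution map is discontinuous in $C^{1,\alpha}$. They also proved well-posedness in the little H\"older space. The closest result to ours is that of Li and Yu \cite[Theorem 1.2]{LY}. For each $(s,p)$ in \eqref{con}, they construct $u_0\in E$, a smooth field $h$ and times $t_n\to0$ such that
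\[
\liminf_{n\to\infty}\big\|\So_{t_n}(u_0+n^{-1}h)-\So_{t_n}(u_0)\big\|_{\Bs}>0 .
\]
In these examples the perturbation is designed together with the datum. They leave open the possibility that a given solution is stable under many other perturbations.

\subsection{Main results}

Our first theorem rules this out on a fixed proportion of every ball.

\begin{theorem}\label{th1}
There is $c_0=c_0(d,s,p)>0$ such that every open ball of $E$, with any centre $a$ and radius $r$, contains an open ball $\cB$ of radius $c_0r$ with the following property. Put $T_0=c_0/(\|a\|_{\Bs}+r)$. For all $u_0\neq v_0$ in $\cB$ and all $0<t\le T_0$,
\[
\|\So_t(u_0)-\So_t(v_0)\|_{\Bs}\ge c_0r .
\]
More generally, if $u_0,v_0\in\cB$, $t,t'\in[0,T_0]$ and $tu_0\ne t'v_0$, then
\begin{equation}\label{two}
\|\So_t(u_0)-\So_{t'}(v_0)\|_{\Bs}\ge c_0r .
\end{equation}
\end{theorem}

The second theorem reaches the whole lifespan. Let $\cB_{M,T}$ be the set of data in $\cB$ whose solutions exist on $[0,T]$ and are bounded there by $M$ in $\Bs$.

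\begin{theorem}\label{th2}
The ball $\cB$ can be chosen so that, for all $M,T>0$, there is $c_1>0$ with the following properties. Call $t\in(0,T]$ exceptional for a pair $u_0\ne v_0$ in $\cB_{M,T}$ if
\[
\|\So_t(u_0)-\So_t(v_0)\|_{\Bs}<c_1 .
\]
\begin{enumerate}
\item[(1)] Each pair has at most $CMT$ exceptional times, where $C=C(d,s,p)$.
\item[(2)] A pair has no exceptional time if $v_0-u_0$ belongs to the little Besov space
\[
E_0=\{h\in E:\ 2^{js}\|\Delta_jh\|_{L^p}\to0\text{ as }j\to\infty\}.
\]
\item[(3)] Given $u_0$ and $t$, each straight line through $u_0$ contains at most one $v_0$ for which $t$ is exceptional.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{co1}
There is an open and dense set $\mathcal G\subset E$ such that, for all $u_0\in\mathcal G$ and $0<T<T^*(u_0)$:
\begin{enumerate}
\item[(1)] The solution issued from $u_0$ is isolated in $L^\infty_T\Bs$ among all solutions of \eqref{E}.
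\item[(2)] Let $h_n\to0$ in $E$ with $h_n\ne0$. If all $h_n$ lie in $E_0$, or all are multiples of one field $h\in E$, then
$\liminf_n\|\So_T(u_0+h_n)-\So_T(u_0)\|_{\Bs}>0$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{co2}
For $t>0$, the map $\So_t$ is not Borel measurable for the norm topology on any nonempty open subset of its domain. In particular, on no such set is it a pointwise limit of a sequence of continuous maps.
\end{corollary}

\begin{remark}
Taking $p=\infty$ gives these results in $C^{k,\alpha}$ for $k\ge1$ and $0<\alpha<1$. Taking $v_0=u_0$ in \eqref{two} shows that any two time slices in $[0,T_0]$ of a solution issued from $\cB$ are at least $c_0r$ apart. In the range \eqref{con} this strengthens \cite{CS,LYZ}.
\end{remark}

\begin{remark}
The case $tu_0=t'v_0$ must be excluded from \eqref{two} because of the scaling law $\So_t(\la u_0)=\la\So_{\la t}(u_0)$. The order $r$ of the lower bound is optimal, as one sees by taking $a=0$. The set $\mathcal G$ cannot be all of $E$, since the zero solution is not isolated. Finally, no lower bound can be uniform for all times on $\T^2$: the solutions with data $u_0$ and $u_0+(\delta,0)$ differ by the constant $(\delta,0)$ at time $2\pi/\delta$.
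\end{remark}

\subsection{Difficulties and Strategies of the proofs}

An arbitrary perturbation may move the fluid by a very small amount, in an unknown place and direction. Moreover, the centre $a$ may have singularities much larger than anything we are allowed to add. We proceed in three steps.

\smallskip\noindent{\bf Step 1.} The norm of $\Bs$ is a supremum over frequencies. We can therefore place waves of norm about $r$ in \emph{every} rational ball, at total cost $O(r)$, by giving them different frequencies. If two flow maps differ, they carry some small ball to disjoint sets, and the waves in that ball separate the velocities. A compactness argument in the spirit of defect measures \cite{Ger} shows that $a$ cannot cancel all these waves. The idea of moving a small piece of the datum to two disjoint places appears in \cite{Inci}. The waves are followed with the geometric optics equations of Friedlander--Vishik \cite{FV} and Lifschitz--Hameiri \cite{LH}. For short times, different data have different flow maps, as in \cite{EM}. This gives Theorem \ref{th1} and Theorem \ref{th2}(1).

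\smallskip\noindent{\bf Step 2.} At later times different data might have the same flow map. To exclude this for perturbations in $E_0$, we turn the waves into point derivations of the algebra $B^{s-1}_{p,\infty}$, like those of Sherbert \cite{Sh} on Lipschitz algebras. One derivation of the Cauchy invariants gives an ordinary differential equation of the kind found by Preston \cite{Pr} for high-frequency Jacobi fields. Repeated derivations, used as in nonlinear observability \cite{HK}, recover the initial vorticity if $d\ge3$ and the initial strain if $d=2$.

\smallskip\noindent{\bf Step 3.} Nearby flows with the same endpoints have nearly the same action, and hence nearly the same energy. Since the energy is strictly convex, three such data cannot be collinear. We localize this argument so that it covers infinite energy.

\subsection{Organization of the paper}

Section \ref{sec2} collects notation and standard estimates, and Section \ref{sec3} treats wave packets. Section \ref{sec4} contains Step 1. Sections \ref{sec5} and \ref{sec6} contain Steps 2 and 3. The corollaries are proved in the Appendix.

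\section{Preliminaries}\label{sec2}

{\bf Notation.} Functions on $\T^d$ are identified with $2\pi$-periodic functions on $\R^d$. We write $(Du)_{ij}=\pa_ju_i$ and $(y\otimes\xi)z=(\xi\cdot z)y$. Matrices carry the operator norm, repeated indices are summed, the dot product is bilinear, and $1/p+1/p'=1$. Unless we say otherwise, $c$ and $C$ depend only on $d,s,p$. We fix $\alpha\in(0,1)$ with $\alpha\le s-1-d/p$, so that $\Bs\hookrightarrow C^{1,\alpha}$ and $B^{s-1}_{p,\infty}\hookrightarrow C^\alpha$.

Let $\vartheta$ be smooth and radial, equal to $1$ for $|\xi|\le3/4$ and to $0$ for $|\xi|\ge4/3$. Put $\Delta_{-1}=\vartheta(D)$, $\Delta_j=\vartheta(2^{-j-1}D)-\vartheta(2^{-j}D)$ for $j\geq0$, and
\[
\|f\|_{B^\sigma_{p,\infty}}=\sup_{j\ge-1}2^{j\sigma}\|\Delta_jf\|_{L^p},\qquad
|f|_\sigma=\limsup_{j\to\infty}2^{j\sigma}\|\Delta_jf\|_{L^p}.
\]
For $\mu\ge1$ let $H_\mu=I-\vartheta(D/\mu)$. Summing over dyadic blocks gives, for $\sigma>0$ and $k=0,1$,
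\begin{equation}\label{hp}
\begin{gathered}
\mu^\sigma\|H_\mu f\|_{L^p}\le C_\sigma\|f\|_{B^\sigma_{p,\infty}},\qquad
\limsup_{\mu\to\infty}\mu^\sigma\|H_\mu f\|_{L^p}\le C_\sigma|f|_\sigma,\\
\|H_\mu f\|_{L^\infty}\le C\mu^{-k-\alpha}\|f\|_{C^{k,\alpha}}.
\end{gathered}
\end{equation}

For $\rho\ge1$ set
\[
\cT^\rho_{ij}=(I-\vartheta(\rho D))(-\Delta)^{-1}\pa_i\pa_j,\qquad
\cK^\rho_{ij}=\vartheta(\rho D)\na(-\Delta)^{-1}\pa_i\pa_j .
\]
The first operator is bounded on H\"older spaces of noninteger order. The second is convolution with a kernel bounded by $C(\rho+|z|)^{-d-1}$. The pressure in \eqref{E} is given, for any $\rho$, by
\begin{equation}\label{press}
\na P=\na\cT^\rho_{ij}(u_iu_j)+\cK^\rho_{ij}(u_iu_j).
\end{equation}
For divergence-free $f,g$ we have
\begin{equation}\label{ident}
\pa_k\cT^1_{ij}(f_ig_j)=\cT^1_{kj}(f\cdot\na g_j),\qquad
\pa_k\pa_l\cT^1_{ij}(f_ig_j)=\cT^1_{kl}(\pa_jf_i\,\pa_ig_j).
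\end{equation}

Given solutions $(u,P)$ and $(v,Q)$, we denote their flows by $X_t$ and $Y_t$. Equality of flows always means equality as maps of $\R^d$. We write
\[
h=v_0-u_0,\qquad w=v-u,\qquad \Pi=Q-P,\qquad Z=Y-X .
\]
These quantities satisfy
\begin{gather}
\pa_tw+v\cdot\na w=-w\cdot\na u-\na\Pi,\label{weq}\\
\dot Z=w(Y)+u(Y)-u(X),\qquad \ddot Z=-\na\Pi(Y)-\big(\na P(Y)-\na P(X)\big).\label{Zeq}
\end{gather}
The field $\na\Pi$ is obtained by putting $w_i(u+v)_j$ in place of $u_iu_j$ in \eqref{press}. If $u,v$ are bounded by $M$ in $\Bs$, then \eqref{ident} gives
\begin{equation}\label{pest}
\|\na P\|_{C^{1,\alpha}}\le CM^2,\quad
\|\na\Pi\|_{C^\alpha}\le CM\|w\|_{C^\alpha},\quad
\|\na\Pi\|_{C^{1}}\le CM\|w\|_{C^{1,\alpha/2}}.
\end{equation}

\begin{lemma}[{\cite[Sections 2.8 and 3.2]{BCD}}]\label{known}
The space $\cA=\R+B^{s-1}_{p,\infty}$ of real functions is a Banach algebra, and $1/f\in\cA$ whenever $f\in\cA$ and $\inf f>0$. If $u\in L^\infty_T\Bs$, the equation $\pa_tf+u\cdot\na f=0$ propagates $\Bs$ in both time directions, with bounds uniform on $[0,T]$.
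\end{lemma}

Thus composition with $X_t$ is bounded on $\Bs$, and $\dot X=u(X)$ and $\ddot X=-\na P(X)$ are bounded in $\Bs$. Consequently $A=DX$ belongs to $C^1([0,T];\cA^{d\times d})$. Incompressibility and the equation $\ddot A=-\na^2P(X)A$ give the classical identities
\begin{equation}\label{cauchy}
\det A=1,\qquad A^{\top}\dot A-\dot A^{\top}A=Du_0-(Du_0)^{\top}.
\end{equation}

\begin{lemma}\label{stab}
Let $u,v$ be solutions bounded by $M$ in $\Bs$ on $[0,T]$.
\begin{enumerate}
\item[(1)] For $t,t'\in[0,T]$ we have $\|w(t)\|_{C^\alpha}\le Ce^{CMT}\|w(t')\|_{C^\alpha}$ and
\[
\|w(t)\|_{C^{1,\alpha/2}}+\|Z(t)\|_{L^\infty}\le C_{M,T}\|h\|_{C^\alpha}^{\alpha/2}.
\]
\item[(2)] If $u_0\neq v_0$, any two distinct times at which $X_t=Y_t$ are more than $c/M$ apart.
\end{enumerate}
Moreover, if $T<T^*(u_0)$, all data in some neighbourhood of $u_0$ have solutions on $[0,T]$ with a common bound in $\Bs$.
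\end{lemma}

\begin{proof}
The right side of \eqref{weq} is at most $CM\|w\|_{C^\alpha}$ in $C^\alpha$. Integration along $Y$ and Gronwall's inequality give the first estimate in (1). The second follows from interpolation with $C^{1,\alpha}$ and from \eqref{Zeq}.

For (2), restart the flows at the earlier of the two times. By (1), it suffices to show that $Z(t)=0$ and $0<Mt\le c$ force $h=0$. For $g\in C^{1,\alpha}$, the formula $g(Y)-g(X)=\int_0^1\na g(X+\sigma Z)\dd\sigma\cdot Z$ gives
\[
\|g(Y)-g(X)\|_{C^\alpha}\le C\|g\|_{C^{1,\alpha}}\|Z\|_{C^\alpha}.
\]
Hence \eqref{Zeq} and \eqref{pest} yield, on $[0,t]$, first $\|Z\|_{C^\alpha}\le Ct\|h\|_{C^\alpha}$ and then $\|\ddot Z\|_{C^\alpha}\le CM\|h\|_{C^\alpha}$. Therefore $\|Z(t)-th\|_{C^\alpha}\le CMt^2\|h\|_{C^\alpha}$, which proves (2).

For the last assertion let $K=1+\|u\|_{L^\infty_TC^1}$. As long as $\|v\|_{C^1}\le K$, estimate \eqref{apriori} bounds $v$ in $\Bs$. Then (1) gives $\|w\|_{C^1}\le1/2$ if $h$ is small. A continuity argument finishes the proof.
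\end{proof}

\section{Propagation of Wave Packets}\label{sec3}

A \emph{packet} is a pair $(b,\Phi)$, where $b$ is a continuous, compactly supported, scalar or vector function on $\Omega$, and $\Phi$ is a real $C^1$ function defined near $\supp b$ with $\na\Phi\ne0$. We put $W_\la=be^{-i\la\Phi}$ and $m_\la=m(D/\la)$. The symbol $o(1)$ refers to $\la\to\infty$ with the packet fixed.

\begin{lemma}\label{symb}
Let $m=\widehat k$ with $k\in\mathcal S(\R^d)$, and let $f_\la$ be bounded in $L^q(\Omega)$, $1\le q\le\infty$. Then
\[
\int m_\la f_\la\cdot W_\la=\int m(\na\Phi)f_\la\cdot W_\la+o(1).
\]
\end{lemma}

\begin{proof}
The left side equals $\int_{\R^d}k(z)\int f_\la(x)\cdot W_\la(x+z/\la)\dd x\dd z$. For fixed $z$, the function $W_\la(\cdot+z/\la)-e^{-iz\cdot\na\Phi}W_\la$ tends to zero in $L^{q'}$, by uniform continuity of $b$ and $\na\Phi$. Its norm is at most $2\|b\|_{L^{q'}}$, so dominated convergence applies.
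\end{proof}

For $\sigma\in\{s-1,s\}$ and $f\in B^\sigma_{p,\infty}$, define
\[
\Lambda^\sigma_\la(f;b,\Phi)=\la^\sigma\int H_{\kappa\la}f\cdot W_\la,\qquad 0<\kappa\le\tfrac12\min_{\supp b}|\na\Phi| .
\]
Let $m\in C_c^\infty(\R^d\setminus\{0\})$ equal $1$ near $\na\Phi(\supp b)$. Applying Lemma \ref{symb} to $f_\la=\la^\sigma H_{\kappa'\la}f$ with $\kappa'$ small, we find
\begin{equation}\label{alt}
\Lambda^\sigma_\la(f;b,\Phi)=\la^\sigma\int m_\la f\cdot W_\la+o(1).
\end{equation}
So the choice of $\kappa$ matters only up to $o(1)$. From \eqref{hp}, \eqref{alt} and Lemma \ref{symb} we also get
\begin{gather}
\limsup_{\la\to\infty}|\Lambda^\sigma_\la(f;b,\Phi)|\le C|f|_\sigma\|b\|_{L^{p'}}\big(\min_{\supp b}|\na\Phi|\big)^{-\sigma},\label{bound}\\
\Lambda_\la^{s-1}(\pa_jf;b,\xi\cdot x)=i\xi_j\Lambda_\la^{s}(f;b,\xi\cdot x)+o(1).\label{deriv}
\end{gather}

Let $J(\eta)=I-2\eta\otimes\eta/|\eta|^2$, a symmetric orthogonal matrix. We say that a vector packet is \emph{transported by $u$} if $\Phi(t)=\Phi(0)\circ X_t^{-1}$ and, along trajectories, $\eta=\na\Phi$ and $b$ satisfy
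\begin{equation}\label{ode}
\dot x=u,\qquad\dot\eta=-(Du)^{\top}\eta,\qquad\dot b=(Du)^{\top}J(\eta)b .
\end{equation}
Between times $0$ and $t$, both $|\eta|$ and $|b|$ change by a factor between $e^{-V}$ and $e^{V}$, where $V=\int_0^t\|Du\|_{L^\infty}\dd\tau$.

\begin{proposition}\label{prop}
If $u$ solves \eqref{E} and $(b,\Phi)$ is transported by $u$, then
\[
\Lambda^s_\la(u(t);b(t),\Phi(t))=\Lambda^s_\la(u_0;b(0),\Phi(0))+o(1).
\]
\end{proposition}

\begin{proof}
Choose $m=\widehat k$ as in \eqref{alt} for all times in $[0,t]$, and $\kappa$ so small that $m=0$ on $\{|\xi|\le3\kappa\}$. Put $u^>=H_{\kappa\la}u$, $u^<=u-u^>$ and $f=\la^su^>$. Then $f$ is bounded in $L^p$, $m_\la f=\la^sm_\la u$, and $m_\la(u^<\otimes u^<)=0$. Let $\mathcal Q$ have symbol $\xi\otimes\xi/|\xi|^2$ and let $\mathcal P=I-\mathcal Q$. From
\[
u\otimes u-u^<\otimes u^<=u\otimes u^>+u^>\otimes u-u^>\otimes u^>
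\]
we obtain
\[
\pa_tm_\la f=-m_\la\mathcal P(u\cdot\na f+f\cdot\na u)+m_\la\mathcal P\dv(u^>\otimes f).
\]
The last term is $O(\la^{-\alpha})$ in $L^p$, by \eqref{hp}. Since $u$ and $f$ are divergence-free, $m_\la\mathcal Q(u\cdot\na f)=m_\la\mathcal Q(f\cdot\na u)$. Thus, in $L^p$,
\[
(\pa_t+u\cdot\na)m_\la f=[u\cdot\na,m_\la]f-(mJ)_\la(Du\,f)+O(\la^{-\alpha}).
\]
By Taylor's formula, the commutator equals
\[
\int_{\R^d}\la\big(u(x)-u(x-z/\la)\big)\cdot\na k(z)\,f(x-z/\la)\dd z=(n_{jl})_\la(\pa_lu_j\,f)+O(\la^{-\alpha}),
\]
where $n_{jl}=\widehat{z_l\pa_jk}=-\pa_l(\xi_jm)$. On $\supp b$ we have $n_{jl}(\na\Phi)\pa_lu_j=-\dv u=0$. The flow preserves volume, so Lemma \ref{symb} and \eqref{ode} give
\[
\frac{\mathrm d}{\mathrm dt}\int m_\la f\cdot W_\la
=-\int J(\na\Phi)Du\,f\cdot W_\la+\int f\cdot(Du)^{\top}J(\na\Phi)W_\la+o(1)=o(1)
\]
at each time. The left side is bounded uniformly in time and $\la$. We integrate in time and use \eqref{alt}.
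\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec4}

\subsection{Construction of Initial Data}

Fix $a\in E$ and $r>0$, and a countable dense set of orthonormal pairs $(\xi,e)$ in $\R^d$. A \emph{label} is a triple $\ell=(B,\xi,e)$, where $(\xi,e)$ is one of these pairs and $B=B(x_B,\rho_B)$ has rational centre and rational radius $\rho_B<1$. On the torus we identify $B$ with its image, so that $\xi\cdot x$ is defined on it. Let $(\ell_n)$ be a sequence in which every label occurs infinitely often.

The functions $\la^sH_{\la/4}a$ are bounded in $L^p$. We can therefore choose $\la_n\to\infty$ so that $a_n=\la_n^sH_{\la_n/4}a$ has the following property.
\begin{itemize}
\item If $p<\infty$, the measures $|a_n|^p\dd x$ converge vaguely to a finite measure $\mu$.
\item If $p=\infty$, then $\lim_n\|m_{\la_n}(\zeta a_n)\|_{L^2}$ exists for all $m\in C_c^\infty(\R^d)$ and $\zeta\in L^2(\Omega)$.
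\end{itemize}
In the second case we use a diagonal argument on countable sets of $m$ and $\zeta$ that are dense for the uniform norm and the $L^2$ norm. Passing to a subsequence, we also arrange that $\la_{n+1}\ge(n+1)\la_n$, and that $\la_n\rho_B\ge4$ for the ball $B$ of $\ell_n$.

Fix a real $\phi\in C_c^\infty(B(0,1))$ with $\int\phi^2=2$, and put
\[
\phi_B=\rho_B^{-d/p}\phi\Big(\frac{x-x_B}{\rho_B}\Big),\qquad
\psi_B=\rho_B^{-d/p'}\phi\Big(\frac{x-x_B}{\rho_B}\Big).
\]
Then $\|\phi_B\|_{L^p}+\|\psi_B\|_{L^{p'}}\le C$ and $\int\phi_B\psi_B=2$. Define
\[
g=\sum_ng_n,\qquad g_n=\la_n^{-s-1}\big(e\,(\xi\cdot\na)-\xi\,(e\cdot\na)\big)\big(\phi_B\sin(\la_n\xi\cdot x)\big)\quad\text{if }\ell_n=(B,\xi,e).
\]
A limit \emph{along $\ell$} is a limit as $n\to\infty$ subject to $\ell_n=\ell$.

\begin{lemma}\label{mark}
We have $g\in E$ and $\|g\|_{\Bs}\le C_1(d,s,p)$. For every vector packet, along $\ell=(B,\xi,e)$,
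\[
\Lambda^s_{\la_n}(g;b,\Phi)=\int\phi_B\cos(\la_n\xi\cdot x)\,e\cdot W_{\la_n}+o(1).
\]
\end{lemma}

\begin{proof}
Each $g_n$ is divergence-free, and $\|\na^kg_n\|_{L^p}\le C_k\la_n^{k-s}$ for $k\ge0$. Fix an integer $N>s$. Bernstein's inequality gives
\[
2^{js}\|\Delta_jg_n\|_{L^p}\le C\min\big\{(2^j/\la_n)^s,(\la_n/2^j)^{N-s}\big\},
\]
and the sum over $n$ is bounded uniformly in $j$. In the same way,
\[
\la_n^s\|H_{\kappa\la_n}(g-g_n)\|_{L^p}\le C_\kappa\sum_{k<n}(\la_k/\la_n)^{N-s}+C\sum_{k>n}(\la_n/\la_k)^s\longrightarrow0 .
\]
Along $\ell$ we have $\la_n^sg_n=e\phi_B\cos(\la_n\xi\cdot x)+o(1)$ in $L^p$. Finally, Lemma \ref{symb} with $m=\vartheta(\cdot/\kappa)$ removes $H_{\kappa\la_n}$ from the pairing.
\end{proof}

\begin{definition}
Put $r_1=r/(2C_1)$. Let $\cB$ be the open ball of $E$ with centre $a+r_1g$ and radius $c_0r$, where $c_0\le1/2$ is small and depends only on $d,s,p$. This ball lies in the ball with centre $a$ and radius $r$.
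\end{definition}

\subsection{A Technical Lemma}

\begin{lemma}\label{label}
Let $\Psi$ be a volume-preserving $C^1$ diffeomorphism of $\Omega$ with $|D\Psi|\le2$. Let $O\subset\Omega$ be a nonempty open set, and $U$ a nonempty open set of orthonormal pairs. There is a label $\ell=(B,\xi,e)$ with $\overline B\subset O$ and $(\xi,e)\in U$ such that, along $\ell$,
\begin{equation}\label{big}
\limsup|\Lambda^s_{\la_n}(u_0;\psi_Be,\xi\cdot x)-r_1|\le r_1/4\qquad\text{for all }u_0\in\cB .
\end{equation}
If $\Psi(O)\cap O=\emptyset$, then in addition, for all continuous $b$ with $|b\circ\Psi|\le2|\psi_B|$,
\begin{equation}\label{small}
\limsup|\Lambda^s_{\la_n}(v_0;b,\xi\cdot\Psi^{-1})|\le r_1/4\qquad\text{for all }v_0\in\cB .
\end{equation}
\end{lemma}

\begin{proof}
We first find a label such that, for $\Theta\in\{\mathrm{id},\Psi\}$ and all $b$ with $|b\circ\Theta|\le2|\psi_B|$,
\begin{equation}\label{back}
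\limsup_{n\to\infty}|\Lambda^s_{\la_n}(a;b,\xi\cdot\Theta^{-1})|\le r_1/8 .
\end{equation}
The gradient of the phase has length at least $1/2$, so we may take $\kappa=1/4$. The quantity to estimate is then $\int a_n\cdot W_{\la_n}$.

{\bf Case $p<\infty$.} By H\"older's inequality, the left side of \eqref{back} is at most $C\mu(\Theta(\overline B))^{1/p}$. The measure $\mu$ has at most countably many atoms. Choose $x_0\in O$ such that neither $x_0$ nor $\Psi(x_0)$ is an atom, and take $B\ni x_0$ small.

{\bf Case $p=\infty$.} Take $K$ of our pairs $(\xi_k,e_k)\in U$ with distinct $\xi_k$. Choose $B$ so small that, for each $\Theta$, the $K$ compact sets $\{D\Theta(x)^{-\top}\xi_k:x\in\overline B\}$ are disjoint. For each $\Theta$, choose cutoffs $0\le m^{k,\Theta}\le1$ with disjoint supports, equal to $1$ on these sets. Put
\[
\gamma_{k,\Theta}=\rho_B^{-d}\lim_n\big\|m^{k,\Theta}_{\la_n}(\mathbf 1_{\Theta(B)}a_n)\big\|_{L^2}^2 .
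\]
Plancherel's theorem gives $\sum_{k,\Theta}\gamma_{k,\Theta}\le C\|a\|_{\Bs}^2$. Hence, for some $k$, both numbers $\gamma_{k,\Theta}$ are at most $C\|a\|^2_{\Bs}/K$. Since $\|b\|_{L^2}\le C\rho_B^{-d/2}$, Lemma \ref{symb} with $q=2$ bounds the left side of \eqref{back}, for $\xi=\xi_k$, by $C\gamma_{k,\Theta}^{1/2}$. We take $K$ large.

It remains to add the other two parts of the datum. By Lemma \ref{mark} and the Riemann--Lebesgue lemma, the contribution of $r_1g$ to the pairing in \eqref{big} tends to $r_1$. Its contribution to \eqref{small} tends to $0$, since $b$ vanishes on $B$. By \eqref{bound}, the difference between the datum and $a+r_1g$ contributes at most $Cc_0r$. This is at most $r_1/8$ for small $c_0$.
\end{proof}

\subsection{Separation of Solutions}

Let $u_0,v_0\in\cB$. Transport a packet $(b_0,\Phi_0)$ by $u$ from time $0$ to time $t$, and call the result $(b_1,\Phi_1)$. Transport this by $v$ from time $t'$ back to time $0$, and call the result $(b_2,\Phi_2)$. Then $\Phi_2=\Phi_0\circ\Psi^{-1}$, where $\Psi=Y_{t'}^{-1}\circ X_t$. Consider the condition
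\begin{equation}\label{H}
|\Psi-\mathrm{id}|\le1,\qquad|D\Psi|\le2,\qquad|b_2\circ\Psi|\le2|b_0|\quad\text{for every packet}.
\end{equation}

\begin{proposition}\label{sep}
If \eqref{H} holds and $X_t\ne Y_{t'}$, then
\[
\|u(t)-v(t')\|_{\Bs}\ge cr\exp\Big(-(s+1)\int_0^t\|Du\|_{L^\infty}\dd\tau\Big),
\]
where $c$ does not depend on $c_0$.
\end{proposition}

\begin{proof}
The map $\Psi$ is not the identity of $\Omega$; on the torus this uses $|\Psi-\mathrm{id}|\le1$. So there is a nonempty open set $O$ with $\Psi(O)\cap O=\emptyset$. Take the label from Lemma \ref{label} and let $(b_0,\Phi_0)=(\psi_Be,\xi\cdot x)$. Proposition \ref{prop}, applied to $u$ and to $v$, gives
\[
\Lambda^s_{\la_n}(u(t)-v(t');b_1,\Phi_1)=\Lambda^s_{\la_n}(u_0;b_0,\Phi_0)-\Lambda^s_{\la_n}(v_0;b_2,\Phi_2)+o(1).
\]
By \eqref{big} and \eqref{small}, the lower limit of the modulus of the right side along the label is at least $r_1/2$. With $V=\int_0^t\|Du\|_{L^\infty}\dd\tau$, we have $\|b_1\|_{L^{p'}}\le Ce^V$ and $|\na\Phi_1|\ge e^{-V}$. The claim follows from \eqref{bound}.
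\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
It suffices to prove \eqref{two}. By Theorem \ref{th0}, both solutions are bounded on $[0,T_0]$ by $C(\|a\|_{\Bs}+r)$. Hence $\int_0^{T_0}(\|u\|_{C^1}+\|v\|_{C^1})\dd\tau\le Cc_0$, and \eqref{H} follows from \eqref{ode} if $c_0$ is small.

The fields $tu(t\tau,x)$ and $t'v(t'\tau,x)$ solve \eqref{E} for $0\le\tau\le1$ and are bounded by $Cc_0$. Their data $tu_0$ and $t'v_0$ are distinct, and their flows at $\tau=1$ are $X_t$ and $Y_{t'}$. Lemma \ref{stab}(2) gives $X_t\ne Y_{t'}$. Proposition \ref{sep} now yields \eqref{two}, after a last reduction of $c_0$.
\end{proof}

The next proposition reduces Theorem \ref{th2} to a question about flow maps.

\begin{proposition}\label{red}
Suppose $c_1$ is small enough in terms of $d,s,p,r,M,T$. If $t$ is exceptional for $u_0,v_0\in\cB_{M,T}$, then $X_t=Y_t$ and $\|h\|_{C^\alpha}\le C_{M,T}c_1$.
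\end{proposition}

\begin{proof}
Lemma \ref{stab}(1) gives the bound on $h$, and also $\|w\|_{L^\infty_TC^1}\le C_{M,T}c_1^{\alpha/2}$. Solve \eqref{ode} backwards for $u$ and for $v$ from the same values at time $t$. By homogeneity we may assume that $|\eta|=|b|=1$ at that time. Then $|\eta|$ and $|b|$ stay in $[e^{-CMT},e^{CMT}]$. Apply Gronwall's inequality to $x$, then to $\eta$, then to $b$, using the H\"older continuity of $Du$. The two solutions differ by a quantity that tends to zero with $c_1$, uniformly in all choices.

Since $\na\Phi_0=(D\Psi)^{\top}(\na\Phi_2\circ\Psi)$, this gives \eqref{H} with $t'=t$ for small $c_1$. If also $c_1<cre^{-CMT}$, Proposition \ref{sep} forces $X_t=Y_t$.
\end{proof}

Since $X_0=Y_0$, Theorem \ref{th2}(1) follows from Proposition \ref{red} and Lemma \ref{stab}(2).

\section{Proof of Theorem \ref{th2}: Smooth perturbations}\label{sec5}

By Proposition \ref{red}, part (2) of Theorem \ref{th2} follows from the next statement, which needs no smallness assumption.

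\begin{proposition}\label{inj}
Let $u_0\in\cB$ and $v_0-u_0\in E_0$. If $X_t=Y_t$ at some positive time $t$ of the common lifespan, then $u_0=v_0$.
\end{proposition}

We fix such $u_0$, $v_0$ and $t$ throughout this section.

\subsection{Point Derivations}

Linear functionals act on vectors and matrices entry by entry.

\begin{lemma}\label{der}
Let $x_0\in\Omega$, $|\xi|=1$ and $e\in\xi^\perp$. There is a bounded linear functional $\fd:\cA\to\R$ such that
\begin{enumerate}
\item[(a)] $\fd(f_1f_2)=f_1(x_0)\fd f_2+f_2(x_0)\fd f_1$;
\item[(b)] $\fd(\na f)\in\R\xi$ for every scalar $f\in\Bs$;
\item[(c)] $\fd f=0$ whenever $|f|_{s-1}=0$;
\item[(d)] $\fd(Du_0)=\fd(Dv_0)=e\otimes\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functionals satisfying (a)--(c) form a vector space. For each of them, $\fd(Du_0)=\fd(Dv_0)=e_\fd\otimes\xi$ for some vector $e_\fd$, and $e_\fd\cdot\xi=\fd(\dv u_0)=0$. The vectors $e_\fd$ thus form a subspace of $\xi^\perp$. It suffices to find, for each unit vector $e^0\perp\xi$, such a functional with $e_\fd\cdot e^0\ne0$.

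By Lemma \ref{label} with $\Psi=\mathrm{id}$, there are labels $\ell^k=(B_k,\xi^k,e^k)$ satisfying \eqref{big}, with $B_k\subset B(x_0,1/k)$ and $(\xi^k,e^k)\to(\xi,e^0)$. Put
\[
\fd f=\lim_k\ \lim_{n:\,\ell_n=\ell^k}\ \operatorname{Im}\Lambda^{s-1}_{\la_n}(f;\psi_{B_k},\xi^k\cdot x),
\]
where the limits are taken along fixed free ultrafilters. This makes sense on $\cA$ because $H_\mu$ annihilates constants. Boundedness and (c) follow from \eqref{bound}. Formula \eqref{deriv} gives (b) and, together with \eqref{big}, $e_\fd\cdot e^0\ge3r_1/4$.

For (a), split $f_i=f_i^<+f_i^>$ as in Proposition \ref{prop}. Then
\[
m_\la(f_1f_2)=m_\la(f_1^>f_2+f_1f_2^>-f_1^>f_2^>),\qquad
\la^{s-1}\|f_1^>f_2^>\|_{L^p}=O(\la^{-\alpha}).
\]
By \eqref{alt} and Lemma \ref{symb},
\[
\Lambda_\la^{s-1}(f_1f_2;b,\Phi)=\Lambda_\la^{s-1}(f_1;f_2b,\Phi)+\Lambda_\la^{s-1}(f_2;f_1b,\Phi)+o(1).
\]
Since $\|(f_i-f_i(x_0))\psi_{B_k}\|_{L^{p'}}\to0$, property (a) follows from \eqref{bound}.
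\end{proof}

\subsection{Repeated Derivations of the Flow}

A \emph{state} is a pair $\Sigma=(A,\omega)$, where $A:[0,t]\to SL_d(\R)$ is continuous and $\omega$ is an antisymmetric matrix. Its \emph{endpoint} is $A(t)$. Given $|\xi|=1$ and $e\in\xi^\perp$, let $y:[0,t]\to\xi^\perp$ solve
\begin{equation}\label{jac}
A^{\top}A\,\dot y+\omega y-e\in\R\xi,\qquad y(0)=0 .
\end{equation}
Projecting onto $\xi^\perp$, where the form $A^{\top}A$ is positive definite, turns this into a linear differential equation. Define
\[
\cL_{\xi,e}\Sigma=\big(A(I+y\otimes\xi),\ \omega+e\otimes\xi-\xi\otimes e\big).
\]
This is again a state, since $y\perp\xi$. The operation does not change the restrictions of the bilinear forms $A^{\top}A$ and $\omega$ to $\xi^\perp$, so it does not change equation \eqref{jac} for the same $\xi$. As $y$ is linear in $e$, we get
\begin{equation}\label{group}
\cL_{\xi,e}\,\cL_{\xi,e'}=\cL_{\xi,e+e'} .
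\end{equation}
Each point $x$ carries the state $\Sigma_u(x)=(DX(\cdot,x),\,Du_0(x)-Du_0(x)^{\top})$, and likewise $\Sigma_v(x)$.

\begin{lemma}\label{iter}
Let $\cL$ be any finite composition of maps $\cL_{\xi,e}$. Then $\cL\Sigma_u(x)$ and $\cL\Sigma_v(x)$ have the same endpoint for every $x$.
\end{lemma}

\begin{proof}
Let $\fd$ be given by Lemma \ref{der}. We first show that
\begin{equation}\label{gen}
\fd\Sigma_u=\frac{\mathrm d}{\mathrm d\sigma}\Big|_{\sigma=0}\cL_{\xi,\sigma e}\Sigma_u(x_0),\qquad\text{and the same for }v .
\end{equation}
Write $(A,\omega)=\Sigma_u(x_0)$. By (b), $\fd(DX)=(Ay)\otimes\xi$ for a $C^1$ path $y$ with $y(0)=0$. Apply $\fd$ to the two identities \eqref{cauchy}. The first gives $y\cdot\xi=0$. The second gives
\[
q\otimes\xi-\xi\otimes q=e\otimes\xi-\xi\otimes e,\qquad q=A^{\top}A\,\dot y+\omega y .
\]
Hence $q-e\in\R\xi$, so $y$ solves \eqref{jac}. Together with (d), this proves \eqref{gen}.

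We now use induction on the length of $\cL$. For the empty composition the claim is $DX_t=DY_t$. Assume it for $\cL$, and fix $\xi$ and $e$. Let $f_u(\sigma)(x)$ be the endpoint of $\cL\,\cL_{\xi,\sigma e}\Sigma_u(x)$. It is computed from $\Sigma_u$ and $\sigma$ by finitely many operations of three kinds: sums and products; inversion of a form $A^{\top}A$ restricted to a hyperplane; and solution of a linear differential equation in time. The determinants to be inverted are bounded below, because each $A$ is bounded and has determinant one. By Lemma \ref{known}, all these operations can be performed in $C([0,t];\cA)$. They are real analytic there, by the Neumann and Picard series. Hence $f_u:\R\to\cA^{d\times d}$ is real analytic.

By (a) and boundedness, $\fd$ acts on each operation by the usual rule of differentiation. Indeed $\fd(G^{-1})=-G(x_0)^{-1}(\fd G)G(x_0)^{-1}$, and applying $\fd$ to an equation $\dot y=Gy+k$ gives its variational equation
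\[
\frac{\mathrm d}{\mathrm d\tau}\fd y=G(x_0)\,\fd y+(\fd G)\,y(x_0)+\fd k .
\]
Therefore $\fd f_u(\sigma)$ is the derivative of the endpoint of $\cL\,\cL_{\xi,\sigma e}\Sigma$ with respect to $\Sigma$, taken at $\Sigma_u(x_0)$ in the direction $\fd\Sigma_u$. By \eqref{gen} and \eqref{group}, this derivative equals $f_u'(\sigma)(x_0)$.

The same holds for $v$. So $f=f_u-f_v$ satisfies
\[
f^{(j+1)}(0)(x_0)=\fd\big(f^{(j)}(0)\big),\qquad j\ge0 .
\]
The induction hypothesis says that $f(0)=0$ in $\cA^{d\times d}$, and a functional $\fd$ is available at every $x_0$. Thus all derivatives of $f$ vanish at $0$. By analyticity $f(1)=0$, which completes the induction.
\end{proof}

\subsection{Recovery of the Initial Data}

\begin{proof}[Proof of Proposition \ref{inj}]
Fix $x$. Applying Lemma \ref{iter} to $\cL$ and to $\cL_{\xi,e}\cL$, we obtain the following fact.
\begin{itemize}
\item[$(\ast)$] For all $\cL$, $\xi$ and $e$, the value $y(t)$ in \eqref{jac} is the same for $\cL\Sigma_u(x)$ and for $\cL\Sigma_v(x)$.
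\end{itemize}

{\bf Case $d\ge3$.} If $y_1,y_2$ solve \eqref{jac} with right sides $e_1,e_2$, then
\begin{equation}\label{wr}
e_1\cdot y_2-e_2\cdot y_1=\omega y_1\cdot y_2 .
\end{equation}
Indeed, both sides vanish initially and have derivative $\omega y_1\cdot\dot y_2+\omega\dot y_1\cdot y_2$.

The matrices $e\otimes\xi-\xi\otimes e$ span the antisymmetric matrices. We can therefore choose $\cL$ so that the second component of $\cL\Sigma_u(x)$ is zero. The second component of $\cL\Sigma_v(x)$ is then $\tilde\omega=Dh(x)-Dh(x)^{\top}$. For the first state, the map $e\mapsto y(t)$ is an integral of positive definite operators on $\xi^\perp$, so it is onto. By $(\ast)$ and \eqref{wr}, the bilinear form $\tilde\omega$ vanishes on $\xi^\perp$ for every $\xi$. Any two vectors lie in a hyperplane, so $\tilde\omega=0$.

{\bf Case $d=2$.} Now $\xi^\perp$ is a line, and for a unit vector $e$ the solution of \eqref{jac} is $y(\tau)=e\int_0^\tau|Ae|^{-2}$. Thus $(\ast)$ says that $\int_0^t|Az|^{-2}\dd\tau$ is the same for $\cL\Sigma_u(x)$ and $\cL\Sigma_v(x)$, for every $\cL$ and every $z\ne0$.

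Fix an orthonormal pair $(\xi,e)$, and let $A$ be the first component of $\Sigma_u(x)$ or of $\Sigma_v(x)$. Put
\[
\gamma=|Ae|^{-2},\qquad\beta=\gamma\,Ae\cdot A\xi,\qquad\nu(\tau)=\int_0^\tau\gamma .
\]
The number $\nu(t)$ is the same for both states. Since $\det A=1$, we have $|A(\xi+\zeta e)|^2=\gamma^{-1}((\zeta+\beta)^2+\gamma^2)$ for $\zeta\in\R$. Take $\cL=\cL_{\xi,\sigma e}$ and $z=\xi-\sigma\nu_0e$, where $0<\nu_0<\nu(t)$. With $\nu$ as the variable of integration,
\[
\sigma\int_0^t|A(I+\sigma\nu\,e\otimes\xi)z|^{-2}\dd\tau
=\int_0^{\nu(t)}\frac{\sigma\dd\nu}{(\sigma(\nu-\nu_0)+\beta)^2+\gamma^2}
\longrightarrow\frac{\pi}{\gamma}\Big|_{\nu=\nu_0}
\]
as $\sigma\to\infty$. The limit follows from the substitution $\zeta=\sigma(\nu-\nu_0)$ and dominated convergence. Hence $\mathrm d\tau/\mathrm d\nu=1/\gamma$ is the same function of $\nu$ for both states. The two functions $\nu(\tau)$ therefore coincide, and $|DX(\tau,x)e|=|DY(\tau,x)e|$ for all $\tau\in[0,t]$ and all $e$. Differentiating at $\tau=0$ gives $Dh(x)+Dh(x)^{\top}=0$.

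In both cases, taking the divergence and using $\dv h=0$ shows that $h$ is harmonic. It is bounded, hence constant. By Galilean invariance $Y_t=X_t+th$, and so $h=0$.
\end{proof}

\section{Proof of Theorem \ref{th2}: Arbitrary directions}\label{sec6}

\begin{proposition}\label{conv}
Given $M,T$, there is $\delta>0$ with the following property. Let $u,v^1,v^2$ be solutions bounded by $M$ in $\Bs$ on $[0,T]$, with
\[
u_0=\theta v_0^1+(1-\theta)v_0^2,\qquad0<\theta<1,\qquad\|v_0^i-u_0\|_{C^\alpha}\le\delta .
\]
If the three flows coincide at some $t\in(0,T]$, then $v_0^1=v_0^2=u_0$.
\end{proposition}

This implies Theorem \ref{th2}(3). Indeed, if that statement failed for small $c_1$, Proposition \ref{red} would give three distinct collinear data, within $\delta$ of each other in $C^\alpha$, with the same flow at time $t$. We could then apply Proposition \ref{conv} with the middle one as $u_0$.

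In this section periodic solutions are regarded as bounded solutions on $\R^d$, and space integrals are over $\R^d$. Constants may depend on $M$ and $T$, but not on $\theta$, $\delta$, $t$ or the parameter $R$ below.

\subsection{Weighted Estimates}

For $R\ge2$ put $\chi(x)=(1+|x|^2/R^2)^{-(d+1)/2}$ and $\|f\|_\chi^2=\int\chi|f|^2$. Let $\chi C^{k,\alpha}$ be the space with norm $\sup_x\chi(x)^{-1}\|f\|_{C^{k,\alpha}(B(x,1))}$, and write $\|f\|_*$ for this norm when $k=1$. We have
\begin{equation}\label{chi}
\|\chi\|_*\le C,\qquad\|\na\chi\|_*\le C/R,\qquad\chi(x+z)\le C(1+|z|/R)^{d+1}\chi(x).
\end{equation}
In particular, composition with the flows and their inverses is bounded for $\|\cdot\|_\chi$ and $\|\cdot\|_*$.

\begin{lemma}\label{wt}
(1) Let $1\le\rho\le R$ and $k\in\{0,1\}$. On each of $L^2(\chi\dd x)$, $C^{k,\alpha}$ and $\chi C^{k,\alpha}$, we have $\|\cT^\rho_{ij}\|\le C\log(2\rho)$ and $\|\cK^\rho_{ij}\|\le C/\rho$.

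(2) Let $f,g$ be scalar functions with $\|f\|_*\le1$ and $\|g\|_{C^{1,\alpha}}\le1$. Then $f\na g=\psi+\na q$, where $\|\psi\|_*\le C$, $q\in C^1$ and $|q|+|\na q|\le C\chi$.
\end{lemma}

\begin{proof}
(1) If a kernel $K$ satisfies $\|K\|_{L^1}\le A$ and $|K|*\chi\le A\chi$, then convolution with $K$ has norm at most $CA$ on all these spaces.

For the kernel $(\rho+|z|)^{-d-1}$ we may take $A=C/\rho$. Indeed, in $\int(\rho+|x-y|)^{-d-1}\chi(y)\dd y$ we have $\chi(y)\le C\chi(x)$ unless $|x|>R$ and $|y|<|x|/2$. That region contributes at most $CR^d|x|^{-d-1}\le C\chi(x)/R$. This settles $\cK^\rho_{ij}$.

The kernel of $\cT^\rho_{ij}-\cT^1_{ij}$ is bounded by $C(1+|z|)^{-d}(1+|z|/\rho)^{-d-2}$, so \eqref{chi} gives $A=C\log(2\rho)$. Finally, the kernel of $\cT^1_{ij}$ is a Schwartz function plus a distribution supported in the unit ball. The latter acts boundedly on $L^2$ and $C^{k,\alpha}$. A partition of unity at unit scale gives its weighted bounds.

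(2) Put $G=f\na g$ and $q=-(I-\vartheta(D))(-\Delta)^{-1}\dv G$. The kernel here is integrable and rapidly decreasing, so $|q|\le C\chi$. We have $\pa_kq=-\cT^1_{kj}G_j$, and $\psi=G-\na q$ satisfies
\[
\pa_l\psi_k=\vartheta(D)\pa_lG_k+\cT^1_{lj}(\pa_kf\,\pa_jg-\pa_jf\,\pa_kg).
\]
By (1), $\na q$, $\psi$ and $\na\psi$ are bounded in $\chi C^{0,\alpha}$.
\end{proof}

We use the notation $h,w,\Pi,Z$ of Section \ref{sec2} for $v=v^1$ and for $v=v^2$. For any quantity $F$ depending on $v$, we write $\langle F\rangle=\theta F(v^1)+(1-\theta)F(v^2)$. Thus $\langle h\rangle=0$. Our aim is to prove that
\[
\mathcal D:=\big\langle\|h\|_\chi^2\big\rangle
\]
vanishes. By \eqref{ident} and Lemma \ref{wt}, $\|\na\Pi\|_\chi\le C\|w\|_\chi$. Gronwall's inequality in \eqref{weq} and \eqref{Zeq} then gives, on $[0,T]$,
\begin{equation}\label{first}
\|w\|_\chi+\|\na\Pi\|_\chi+\|Z\|_\chi+\|\dot Z\|_\chi\le C\|h\|_\chi .
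\end{equation}
The averages of $w$, $Z$ and $\dot Z$ are of second order in the following weak sense.

\begin{lemma}\label{second}
If $\|\varphi\|_*\le1$, then on $[0,T]$
\[
\Big|\int\varphi\cdot\langle Z\rangle\Big|+\Big|\int\varphi\cdot\langle\dot Z\rangle\Big|+\Big|\int\varphi\cdot\langle w\rangle\Big|\le C\mathcal D .
\]
\end{lemma}

\begin{proof}
Let $N(\tau)$ be the supremum of the sum of the first two terms over $\|\varphi\|_*\le1$. It is finite and continuous, and $N(0)=0$. For $f,g$ as in Lemma \ref{wt}(2),
\begin{align*}
f(X)(g(Y)-g(X))&=\int_0^1(f\na g)(X+\sigma Z)\cdot Z\dd\sigma+O(\chi|Z|^2)\\
&=q(Y)-q(X)+\psi(X)\cdot Z+O(\chi|Z|^2).
\end{align*}
Both flows preserve volume, so $q(Y)-q(X)$ has integral zero. Hence
\begin{equation}\label{s1}
\Big|\Big\langle\int f(X)(g(Y)-g(X))\Big\rangle\Big|\le C(N+\mathcal D).
\end{equation}
By \eqref{first}, $\int\varphi\cdot w=\int\varphi(X)\cdot w(Y)+O(\|h\|_\chi^2)$. Since $w(Y)=\dot Z-(u(Y)-u(X))$, estimate \eqref{s1} gives
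\begin{equation}\label{s2}
\Big|\int\varphi\cdot\langle w\rangle\Big|\le C(N+\mathcal D).
\end{equation}
Similarly, $\int\varphi(X)\cdot\na\Pi(Y)=\int\varphi\cdot\na\Pi+O(\|h\|_\chi^2)$. By \eqref{press} and \eqref{ident},
\[
\int\varphi\cdot\na\Pi=2\int(\cT^1_{kj}\varphi_k)\na u_j\cdot w-\int(\cT^1_{ij}\dv\varphi)\,w_iw_j+\int\varphi\cdot\cK^1_{ij}(2w_iu_j+w_iw_j).
\]
Apply Lemma \ref{wt}(2) in the first integral, where the gradient part drops out because $\dv w=0$. Transpose $\cK^1_{ij}$ in the third integral. The right side becomes $\int\psi\cdot w+O(\|h\|_\chi^2)$, where $\psi$ does not depend on $v$ and $\|\psi\|_*\le C$.

The second equation in \eqref{Zeq}, with \eqref{s1} and \eqref{s2}, now gives $|\int\varphi(X)\cdot\langle\ddot Z\rangle|\le C(N+\mathcal D)$. Replacing $\varphi$ by $\varphi\circ X^{-1}$ and integrating in time, we get $N(\tau)\le C\int_0^\tau(N+\mathcal D)$. Gronwall's inequality and \eqref{s2} finish the proof.
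\end{proof}

\subsection{Comparison of Energy and Action}

\begin{proof}[Proof of Proposition \ref{conv}]
Put $\varepsilon=R^{-1}\log R$ and
\[
\mathcal E(\tau)=\Big\langle\int\chi(|v|^2-|u|^2)\Big\rangle .
\]
Since $\langle h\rangle=0$, we have $\mathcal E(0)=\mathcal D$. Call a quantity \emph{negligible} if its average is $O(\varepsilon\mathcal D)$. By Lemma \ref{second}, this holds for the pairing of $w$ or $Z$ with any field $\varphi$ that does not depend on $v$ and satisfies $\|\varphi\|_*\le C\varepsilon$. It also holds for any term of size $O(\varepsilon\|h\|_\chi^2)$.

Write $\na P=\na P^\sharp+F_u$, where $P^\sharp=\cT^R_{ij}(u_iu_j)$ and $F_u=\cK^R_{ij}(u_iu_j)$. Define $Q^\sharp$ and $F_v$ in the same way. Lemma \ref{wt} and \eqref{first} give
\begin{equation}\label{split}
\begin{aligned}
\|P^\sharp\|_{C^{1,\alpha}}&\le C\log R,&\qquad\|Q^\sharp-P^\sharp\|_\chi&\le C\log R\,\|h\|_\chi,\\
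\|F_u\|_{C^{1,\alpha}}&\le C/R,&\|F_v-F_u\|_\chi&\le C\|h\|_\chi/R .
\end{aligned}
\end{equation}
By \eqref{pest} and Lemma \ref{stab}(1), we also have
\begin{equation}\label{hess}
\|\na P^\sharp\|_{C^{1,\alpha}}\le C,\qquad\|\na^2(Q^\sharp-P^\sharp)\|_{L^\infty}+\|Z\|_{L^\infty}\le C\delta^{\alpha/2}.
\end{equation}

{\bf The energy.} We have $\frac{\mathrm d}{\mathrm d\tau}\int\chi|u|^2=\Gamma(u,u,u)$, where
\[
\Gamma(f,g,k)=\int\big(f\cdot g+2\cT^R_{ij}(f_ig_j)\big)\,k\cdot\na\chi-2\int\chi\,k\cdot\cK^R_{ij}(f_ig_j).
\]
Expand $\Gamma(u+w,u+w,u+w)-\Gamma(u,u,u)$, transposing the two operators whenever the third argument is $u$. By \eqref{chi} and Lemma \ref{wt}, the terms with one factor $w$ have the form $\int\varphi\cdot w$, with $\varphi$ independent of $v$ and $\|\varphi\|_*\le C\varepsilon$. The other terms are $O(\varepsilon\|w\|_\chi^2)$. All are negligible, so $|\mathcal E'|\le C\varepsilon\mathcal D$ and
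\begin{equation}\label{low}
\int_0^t\mathcal E\dd\tau\ge t(1-C\varepsilon)\mathcal D .
\end{equation}

{\bf The action.} In Lagrangian variables,
\[
\int\chi(|v|^2-|u|^2)=\int\chi(X)(\dot X+\dot Y)\cdot\dot Z+\int(\chi(Y)-\chi(X))|\dot Y|^2 .
\]
The last integral equals $\int|\dot X|^2\na\chi(X)\cdot Z+O(\|h\|_\chi^2/R)$ and is negligible. We integrate the other term by parts in time, using $Z(0)=Z(t)=0$. This gives $\int_0^t(I_1+I_2+I_3)\dd\tau$, where
\begin{align*}
I_1&=-\int\big(\dot X\cdot\na\chi(X)\big)(2\dot X+\dot Z)\cdot Z,\\
I_2&=\int\chi(X)\big(F_u(X)+F_v(Y)\big)\cdot Z,\\
I_3&=\int\chi(X)\big(\na P^\sharp(X)+\na Q^\sharp(Y)\big)\cdot Z .
\end{align*}
The term $I_1$ is negligible by \eqref{chi}. By \eqref{split}, $I_2=2\int(\chi F_u)(X)\cdot Z+O(\|h\|_\chi^2/R)$, which is also negligible.

For $I_3$, put $U=P^\sharp+Q^\sharp$. Expand $P^\sharp$ to second order at $X$, and $Q^\sharp$ at $Y$. For some points $x',x''$ of the segment $[X,Y]$,
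\[
\big(\na P^\sharp(X)+\na Q^\sharp(Y)\big)\cdot Z=U(Y)-U(X)+\tfrac12\big(\na^2Q^\sharp(x'')-\na^2P^\sharp(x')\big)Z\cdot Z .
\]
For $\delta\le1$, the last term is $O(\delta^{\alpha^2/2}|Z|^2)$ by \eqref{hess}. Volume preservation and \eqref{split} give
\begin{align*}
\int\chi(X)(U(Y)-U(X))&=-\int(\chi(Y)-\chi(X))U(Y)\\
&=-2\int(P^\sharp\na\chi)(X)\cdot Z+O(\varepsilon\|h\|_\chi^2),
\end{align*}
which is negligible. Altogether,
\begin{equation}\label{up}
\int_0^t\mathcal E\dd\tau\le Ct\big(\varepsilon+\delta^{\alpha^2/2}\big)\mathcal D .
\end{equation}
For $R$ large and $\delta$ small, \eqref{low} and \eqref{up} force $\mathcal D=0$. This proves Proposition \ref{conv} and completes the proof of Theorem \ref{th2}.
\end{proof}

\section{Conclusion and Discussion}

In the whole range \eqref{con}, on both $\R^d$ and $\T^d$, an open and dense set of data generates isolated solutions. On the local existence interval of Theorem \ref{th1}, every sufficiently small nonzero perturbation of such a datum produces a jump at every positive time.

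One question about late times remains open. We have not decided whether the exceptional times allowed by Theorem \ref{th2} can always be removed. Accordingly, Corollary \ref{co1}(2) does not cover arbitrary sequences outside $E_0$. By Proposition \ref{red}, an exceptional time requires two nearby Euler flows with the same endpoints. In two-dimensional Sobolev spaces such pairs exist near conjugate points \cite{Mis,DMSY}. We therefore expect that exceptions do occur for some rough perturbations, but we do not prove this.

\section*{Appendix}

{\bf Proof of Corollary \ref{co1}.} Let $\mathcal G$ be the union of the balls $\cB$ over all $a$ and $r$. It is open and dense. Fix $u_0\in\cB$, and let $v$ be a solution with $v_0\neq u_0$. If $v_0\in\cB$, Theorem \ref{th1} gives $\|u-v\|_{L^\infty_T\Bs}\ge c_0r$. Otherwise, weak continuity in time gives
\[
\|u-v\|_{L^\infty_T\Bs}\ge\|u_0-v_0\|_{\Bs}\ge\operatorname{dist}(u_0,E\setminus\cB)>0 .
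\]
This proves (1). By Lemma \ref{stab}, $\cB_{M,T}$ is a neighbourhood of $u_0$ for some $M$. So (2) follows from parts (2) and (3) of Theorem \ref{th2}. \qed

\medskip\noindent
{\bf Proof of Corollary \ref{co2}.} By the density of $\mathcal G$ and Lemma \ref{stab}, the given open set contains a nondegenerate compact segment $I$ lying in some $\cB_{M,t}$. By Theorem \ref{th2}(3), the time $t$ is exceptional for each point of $I$ with at most one other point of $I$. Removing one point from each such pair leaves a set $I'$ of cardinality $\mathfrak c$, the continuum, whose images are at least $c_1$ apart.

For $N\subset I'$, let $O_N$ be the union of the open balls of radius $c_1$ centred at the points of $\So_t(N)$. Then $\So_t^{-1}(O_N)\cap I'=N$. There are thus $2^{\mathfrak c}$ distinct sets $\So_t^{-1}(O_N)\cap I$, whereas $I$ has only $\mathfrak c$ Borel subsets. Hence $\So_t$ is not Borel. The last assertion follows because a pointwise limit of a sequence of continuous maps between metric spaces is Borel. \qed

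\end{document}
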